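\documentclass{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\newcommand{\upc}{{\uparrow}}
\newcommand{\downc}{{\downarrow}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\luk}{\odot}
\newcommand{\catA}{\mathsf{A}}
\newcommand{\catB}{\mathsf{B}}
\newcommand{\catL}{\mathsf{L}}
\newcommand{\COMPHAUS}{\mathsf{CompHaus}}
\newcommand{\POSCH}{\mathsf{PosComp}}
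\newcommand{\POSCHDIST}{\mathsf{PosCompDist}}
\newcommand{\REPDIST}{\mathsf{RepDist}_{[0,1]^\op}}
\newcommand{\FINSUP}{[0,1]\text{-}\mathsf{FinSup}}
\newcommand{\MON}{\mathsf{Mon}}
\newcommand{\LAXMON}{\mathsf{LaxMon}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}

\title{Enriched Stone-type dualities via densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hofmann and Nora extended the dualities of Stone and Halmos to
  partially ordered and metric compact Hausdorff spaces, with finitely
  cocomplete $[0,1]$-categories on the algebraic side. We give a short
  proof of their embedding and duality theorems. A single compactness
  argument, valid for every continuous t-norm, represents a finitely
  cocontinuous functional by a density. The ordered and the metric
  embedding theorems are both read off from this representation,
  without zero-sets and without the classification of continuous
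  t-norms. One further argument, common to multiplication and the
  \L{}ukasiewicz tensor, yields the dual equivalences. The metric
  embedding theorem is obtained also for ultrametric spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The heart of Halmos' duality for continuous relations \citep{Hal56}
fits into a few lines. Let $\Phi$ be a map from the clopen subsets of
a Boolean space to $\{0,1\}$ which preserves finite suprema, and let
$\Phi(U)=1$. The clopen sets with value $0$ do not cover $U$, since
otherwise finitely many of them would. Hence $U$ contains a point all
of whose clopen neighbourhoods have value $1$. The points with this
property form a closed set, and $\Phi$ tests whether a clopen set
meets it.

In \citep{HN18}, Hofmann and Nora replace $\{0,1\}$ by the unit
interval with a continuous t-norm $\otimes$, and semilattices by
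finitely cocomplete $[0,1]$-categories. For every such $\otimes$, they
obtain a full embedding
\[
  \POSCHDIST\longrightarrow
  (\text{monoids of finitely cocomplete $[0,1]$-categories, lax morphisms})^\op
\]
of the category of partially ordered compact spaces and continuous
distributors. In general the monoids carry truncated subtraction as an
extra operation, which is not needed if $\otimes$ is multiplication or
the \L{}ukasiewicz tensor. For these two tensors they also identify
the image, arriving at dual equivalences
\[
  \POSCHDIST\simeq\catB_\cc^\op
  \qquad\text{and}\qquad
  \POSCH\simeq\catA_\cc^\op,
\]
and they prove an embedding theorem for metric compact Hausdorff
spaces. In the ordered case their proof attaches two closed sets to a
functional, traps the functional between the corresponding suprema,
and shows that the sets agree. The last step is done separately for
multiplication, for the \L{}ukasiewicz tensor and for truncated
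subtraction, and the route passes through the classification of
continuous t-norms. The metric case receives an independent proof.

The purpose of this paper is to show that \emph{the two-valued
  argument above already works over $[0,1]$}. It gives the formula
\[
  \Phi(\psi)=\sup_{x}\psi(x)\otimes\varphi(x),
  \qquad\text{where}\qquad
  \varphi(x)=\inf_{\chi(x)=1}\Phi(\chi),
\]
for every functional $\Phi$ which preserves finite suprema and the
action of $[0,1]$. Multiplication of functions plays no role here. It
enters only afterwards, to force the values of $\varphi$ into
$\{0,1\}$.

After fixing notation in Section~\ref{sec:background}, we prove this
formula in Section~\ref{sec:densities}. In
Section~\ref{sec:distributors} we deduce the ordered embedding
theorems \citep[Theorems~6.14, 6.18, 6.22 and Corollary~6.15]{HN18}.
Section~\ref{sec:duality} contains the dual equivalences
\citep[Theorem~7.13]{HN18}; the two tensors are treated together,
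because for both the map $w\mapsto\max(0,2w-1)$ is a composite of the
given operations. Section~\ref{sec:enriched} proves the metric
embedding theorem \citep[Theorem~9.10]{HN18}, including the case
$\otimes=\wedge$ which is left out there. No result of \citep{HN18} is
used. Besides the construction of the categories involved, we quote
only Nachbin's separation theorem and the description of
Cauchy-complete sets of functions by a closure operator.

Finally, we record where the ingredients come from. Representing
maximum-preserving functionals by densities is a classical theme of
idempotent analysis (see \citep{KM97,Aki99}), and the functional
description of closed sets used in \citep{HN18} goes back to
\citep{Sha92}. For all continuous functions on a compact Hausdorff
space and $\Phi(1)=1$, our formula is essentially
\citep[Theorem~1]{Rad21}, where it is derived from a characterisation
of t-normed integrals with respect to arbitrary capacities. Closest to
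our work is \citep[Section~9]{HN18}: for the two special tensors, it
contains the expression for $\varphi$, a longer covering argument for
the formula, the observation that lax multiplicativity makes $\varphi$
idempotent, and the uniqueness argument of our
Proposition~\ref{prop:enriched}. Our approximation theorem follows the
two-step scheme of \citep{Sto48}, and borrows the shift
$\psi\mapsto(1+\psi)/2$ from \citep[Theorem~7.11]{HN18}. What we add
is a short proof of the formula under a hypothesis which covers all
cases, and the reduction of the embedding theorems to it. The
theorems of \citep{HN18} are developed further in \citep{HN20};
related dualities with other kinds of algebras can be found in
\citep{Abb19,BCM19,BM26}.

\section{Enriched categories and partially ordered compact spaces}
\label{sec:background}

This section contains only definitions and standard facts.

\begin{assumption}
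  Throughout, $\otimes$ is a \df{continuous t-norm}: a continuous,
  monotone, associative and commutative operation on $[0,1]$ with
  neutral element $1$.
\end{assumption}

We put $\hom(u,v)=\max\{w\mid u\otimes w\le v\}$ and
$v\ominus u=\max(0,v-u)$. The main examples of t-norms are
multiplication $*$, the \L{}ukasiewicz tensor $u\luk v=\max(0,u+v-1)$,
and $\wedge$. For $*$ and $\luk$, every map $\hom(u,-)$ is continuous,
and $0$ and $1$ are the only idempotents. In general
$u\otimes v\le u\wedge v$, and
\begin{equation}\label{eq:idempotent}
  e\otimes e=e\quad\implies\quad w\otimes e=w\wedge e.
\end{equation}
Indeed, if $w\ge e$ then $e=e\otimes e\le w\otimes e\le e$; and if
$w\le e$ then $w=t\otimes e$ for some $t$ by the intermediate value
theorem, so that $w\otimes e=w$.

A \df{$[0,1]$-category} \citep{Law73} is a set $X$ with a map
$a:X\times X\to[0,1]$ such that $a(x,x)=1$ and
$a(x,y)\otimes a(y,z)\le a(x,z)$. It is \df{separated} if
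$a(x,y)=a(y,x)=1$ implies $x=y$, and a \df{$[0,1]$-functor} is a map
which does not decrease these values. We use the algebraic description
of the category $\FINSUP$ of separated finitely cocomplete
$[0,1]$-categories (see \citep{Stu06}). An object is a partially
ordered set $A$ with finite suprema and an action $u\otimes p$ of the
monoid $[0,1]$ which preserves finite suprema in $p$ and all suprema
in $u$. Its $[0,1]$-category structure is
$(p,q)\mapsto\max\{u\mid u\otimes p\le q\}$. Morphisms preserve finite
suprema and the action. We also need the following categories.
\begin{itemize}
\item An object of $\MON$ is an object of $\FINSUP$ with a commutative
  monoid structure, again written $\otimes$, whose unit is the top
  element and for which every $p\otimes-$ is a morphism of $\FINSUP$.
  The morphisms are the monoid homomorphisms in $\FINSUP$.
\item $\LAXMON$ has the same objects. Its morphisms are the morphisms
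  $F$ of $\FINSUP$ with $F(p\otimes q)\le F(p)\otimes F(q)$.
\item In $\MON_\ominus$ and $\LAXMON_\ominus$, objects carry in
  addition operations $-\ominus u$ for $u\in[0,1]$, and morphisms
  preserve them.
\end{itemize}
With pointwise operations, every power $[0,1]^S$ is an object of each
of these categories.

About Cauchy-completeness in the sense of \citep{Law73} we need just
one fact. It is the special case for $[0,1]^S$ of the result that, in
a separated Cauchy-complete enriched category, the Cauchy-complete
subsets are the closed ones \citep[Sections~1 and~2]{HT10}.

\begin{theorem}\label{thm:closure}
  A subset $M\subseteq[0,1]^S$ is Cauchy-complete if and only if it
  contains every $\psi\in[0,1]^S$ with the following property: for
  each $\alpha<1$, there is some $\theta\in M$ with
  $\alpha\otimes\theta\le\psi$ and $\alpha\otimes\psi\le\theta$.
\end{theorem}

A \df{partially ordered compact space} is a compact space $X$ with a
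partial order which is closed in $X\times X$; such a space is
Hausdorff. These spaces and the monotone continuous maps form the
category $\POSCH$, which contains $\COMPHAUS$ as the discretely
ordered spaces. We write
\[
  CX=\POSCH(X,[0,1]^\op)
\]
for the set of continuous order-reversing maps $X\to[0,1]$. It is
closed under $\vee$, $\otimes$ and $-\ominus u$ and contains the
constants, so that $Cf(\psi)=\psi\cdot f$ defines a functor
$C:\POSCH\to\MON_\ominus^\op$.

\begin{theorem}[\citep{Nac65}]\label{thm:Nachbin}
  If a closed lower subset and a closed upper subset of a partially
  ordered compact space $X$ are disjoint, then some $\psi\in CX$ is
  $1$ on the former and $0$ on the latter.
\end{theorem}

In particular, for $x\nleq y$ there is some $\psi\in CX$ with
$\psi(x)=0$ and $\psi(y)=1$. Therefore $CX$ determines the order of
$X$ and, by compactness, also its topology.

The \df{Vietoris space} $VX$ consists of the closed upper subsets of
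$X$, including $\varnothing$, and is ordered by $\supseteq$. Its
topology is generated by the sets $\{K\mid K\cap U\neq\varnothing\}$
with $U$ open lower and the sets $\{K\mid K\cap W=\varnothing\}$ with
$W$ closed lower. This defines a monad on $\POSCH$ (see
\citep{Sch93}), with Kleisli category $\POSCHDIST$. Its morphisms, the
\df{continuous distributors}, are the monotone continuous maps
$r:X\to VY$. They compose as relations, and the identity on $X$ is
$x\mapsto\upc x$.

\section{Densities of finitely cocontinuous functionals}
\label{sec:densities}

Compactness will mostly be used in the form of Dini's lemma.

\begin{lemma}\label{lem:Dini}
  Let $X$ be a compact space, $g:X\to[0,1]$ a continuous map and $D$ a
  non-empty set of maps $X\to[0,1]$.
  \begin{enumerate}
  \item Let $D$ be up-directed with continuous members. If every $x$
    admits some $\theta\in D$ with $\theta(x)>g(x)$, then some
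    $\theta\in D$ satisfies $\theta>g$ everywhere.
  \item Let $D$ be down-directed with upper semicontinuous members. If
    every $x$ admits some $\theta\in D$ with $\theta(x)<g(x)$, then
    some $\theta\in D$ satisfies $\theta<g$ everywhere.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The sets $\{\theta>g\}$, respectively $\{\theta<g\}$, form a
  directed open cover of $X$.
\end{proof}

Let now $X$ be a compact space, and let $L$ be a set of continuous
maps $X\to[0,1]$ which contains $1$ and is closed under $\vee$ and the
action of $[0,1]$. For $x\in X$ we put
$L_x=\{\chi\in L\mid\chi(x)=1\}$, and we consider the following
condition on $L$.
\begin{description}
\item[(Peak)] For all $\psi\in L$, $x\in X$ and $u<\psi(x)$, there is
  some $\chi\in L_x$ with $u\otimes\chi\le\psi$.
\end{description}

\begin{definition}
  A \df{functional} on $L$ is a morphism $\Phi:L\to[0,1]$ in
  $\FINSUP$. Its \df{density} is the map
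  \[
    \varphi:X\longrightarrow[0,1],\quad
    x\longmapsto\inf_{\chi\in L_x}\Phi(\chi).
  \]
\end{definition}

\begin{theorem}\label{thm:density}
  Assume that $L$ satisfies \textup{(Peak)}, and let $\Phi$ be a
  functional on $L$ with density $\varphi$. Then, for all $\psi\in L$,
  \begin{equation}\label{eq:density}
    \Phi(\psi)=\sup_{x\in X}\psi(x)\otimes\varphi(x).
  \end{equation}
\end{theorem}
\begin{proof}
  Write $s$ for the right-hand side. For $u<\psi(x)$ and $\chi$ as in
  (Peak), we have $u\otimes\varphi(x)\le\Phi(u\otimes\chi)\le\Phi(\psi)$.
  Hence $s\le\Phi(\psi)$.

  Suppose that $s<\Phi(\psi)$. This inequality survives if we replace
  $\psi$ by $\alpha\otimes\psi$ with $\alpha<1$ close to $1$, so we
  may assume $\psi<1$ everywhere. The set
  \[
    D=\{\theta\in L\mid\Phi(\theta)<\Phi(\psi)\}
  \]
  contains $0$ and is closed under $\vee$. Let $x\in X$. Since
  $\psi(x)\otimes\varphi(x)<\Phi(\psi)$ and $\otimes$ is continuous,
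  there are $u>\psi(x)$ and $\chi\in L_x$ with
  $u\otimes\Phi(\chi)<\Phi(\psi)$. Thus $u\otimes\chi$ belongs to $D$
  and exceeds $\psi$ at $x$. By Lemma~\ref{lem:Dini}, some member of
  $D$ lies above $\psi$, which is impossible because $\Phi$ is
  monotone.
\end{proof}

In this situation we also have, for all $t\in[0,1]$ and $x\in X$,
\begin{equation}\label{eq:levels}
  t\le\varphi(x)\iff
  t\otimes\psi(x)\le\Phi(\psi)\text{ for all }\psi\in L.
\end{equation}
The implication ``$\Rightarrow$'' comes from \eqref{eq:density}, and
``$\Leftarrow$'' from taking $\psi\in L_x$. The right-hand side is a
closed condition on $x$, therefore $\varphi$ is upper semicontinuous.

\section{Full embeddings for continuous distributors}
\label{sec:distributors}

Let $X$ be a partially ordered compact space and $L=CX$. Condition
(Peak) holds for every t-norm: given $u<\psi(x)$, the function
\begin{equation}\label{eq:ramp}
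  \chi=\min\left(1,\frac{\psi\ominus u}{\psi(x)-u}\right)
\end{equation}
lies in $L_x$ and vanishes where $\psi\le u$, so that
$u\otimes\chi\le\psi$.

Every $K\in VX$ defines a morphism
\[
  \Phi_K:CX\longrightarrow[0,1],\quad
  \psi\longmapsto\sup_{x\in K}\psi(x)
\]
in $\LAXMON_\ominus$. For fixed $\psi$, the map $K\mapsto\Phi_K(\psi)$
belongs to $CVX$. Indeed, it reverses the order; we have
$\Phi_K(\psi)>t$ precisely if $K$ meets $\{\psi>t\}$; and, for $t>0$,
we have $\Phi_K(\psi)<t$ precisely if $K$ misses $\{\psi\ge t\}$.
Therefore each continuous distributor $r:X\to VY$ gives a morphism
\[
  Cr:CY\longrightarrow CX,\qquad Cr(\psi)(x)=\Phi_{r(x)}(\psi).
\]
Since $\Phi_{\upc x}$ is the evaluation map $\ev_x$, and a supremum
over a union is an iterated supremum, this extends $C$ to a functor
$\POSCHDIST\to\LAXMON_\ominus^\op$.

To state the next results, we let $\catL$ be $\LAXMON_\ominus$; if
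$\otimes=*$ or $\otimes=\luk$, we allow also $\catL=\LAXMON$. For $A$
in $\catL$, the set $GA=\catL(A,[0,1])$ is a closed subspace of
$([0,1]^\op)^A$, and hence a partially ordered compact space.

\begin{proposition}\label{prop:closed-sets}
  The map $j_X:VX\to GCX,\ K\mapsto\Phi_K$ is an isomorphism in
  $\POSCH$.
\end{proposition}
\begin{proof}
  Let $\Phi\in GCX$ have density $\varphi$. We claim that each value
  $e=\varphi(x)$ is $0$ or $1$. For $\chi\in L_x$, also
  $\chi\otimes\chi\in L_x$, hence $e\le\Phi(\chi)\otimes\Phi(\chi)$.
  Taking the infimum over $\chi$ shows that $e$ is idempotent, which
  proves the claim for $*$ and $\luk$. If $\Phi$ preserves $\ominus$
  and $e<1$, choose $\chi\in L_x$ with $u=\Phi(\chi)<1$. By
  \eqref{eq:idempotent} and \eqref{eq:density},
  \[
    (1-u)\wedge e=(1-u)\otimes e\le\Phi(\chi\ominus u)=0,
  \]
  so $e=0$. This proves the claim. By \eqref{eq:levels}, the set
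  $K=\{\varphi=1\}$ is closed and upper, and now \eqref{eq:density}
  reads $\Phi=\Phi_K$. Thus $j_X$ is surjective.

  We saw above that $j_X$ is monotone and continuous. If
  $x\in K'\setminus K$, then Theorem~\ref{thm:Nachbin} applied to
  $\downc x$ and $K$ gives some $\psi$ with $\Phi_{K'}(\psi)=1$ and
  $\Phi_K(\psi)=0$. Hence $j_X$ reflects the order. Being a continuous
  bijection of compact Hausdorff spaces, it is a homeomorphism.
\end{proof}

\begin{remark}
  Transposing maps $A\times X\to[0,1]$ shows that
  $G:\catL^\op\to\POSCH$ is right adjoint to $C$. The maps $j_X$ are
  the components of the monad morphism $V\to GC$ which corresponds to
  the extension of $C$ to the Kleisli category (see \citep{Pum70}).
  So Proposition~\ref{prop:closed-sets} says that these two monads are
  isomorphic.
\end{remark}

\begin{proposition}\label{prop:points}
  Let $\Phi:CX\to[0,1]$ be a morphism in $\MON$. If $\Phi=\Phi_K$ for
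  some $K\in VX$, or if $X$ is discretely ordered, then $\Phi=\ev_x$
  for some $x\in X$.
\end{proposition}
\begin{proof}
  Let $\Phi=\Phi_K$. The set $D=\{\chi\mid\Phi(\chi)=1\}$ contains $1$
  and is closed under $\otimes$. Hence the non-empty closed sets
  $K\cap\{\chi=1\}$, for $\chi\in D$, are down-directed and have a
  common point $x$. If some $y\in K$ satisfied $x\nleq y$, there would
  be a function $\chi$ with $\chi(y)=1$ and $\chi(x)=0$, contradicting
  the choice of $x$. Therefore $K=\upc x$.

  Let $X$ be discretely ordered. The density $\varphi$ is upper
  semicontinuous with supremum $\Phi(1)=1$, so $\varphi(x)=1$ for some
  $x$. For $y\neq x$, take $\chi\in L_x$ and $\chi'\in L_y$ with
  disjoint supports. Then $\Phi(\chi)=1$ and
  $\varphi(y)\le\Phi(\chi')=\Phi(\chi\otimes\chi')=0$. By
  \eqref{eq:density}, $\Phi=\ev_x$.
\end{proof}

The embedding theorems follow by applying these propositions one point
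at a time.

\begin{theorem}\label{thm:embedding}
  For every continuous t-norm, the functors
  \[
    C:\POSCHDIST\to\LAXMON_\ominus^\op,\qquad
    C:\POSCH\to\MON_\ominus^\op,\qquad
    C:\COMPHAUS\to\MON^\op
  \]
  are fully faithful. If $\otimes=*$ or $\otimes=\luk$, then so are
  \[
    C:\POSCHDIST\to\LAXMON^\op
    \qquad\text{and}\qquad
    C:\POSCH\to\MON^\op.
  \]
\end{theorem}
\begin{proof}
  Let $F:CY\to CX$ be in $\catL$. The map $x\mapsto\ev_x\cdot F$ is a
  morphism $X\to GCY$ in $\POSCH$, because every $F(\psi)$ lies in
  $CX$. Its composite with $j_Y^{-1}$ is the unique continuous
  distributor $r$ with $Cr=F$.

  In the three cases concerning monoid homomorphisms,
  Propositions~\ref{prop:closed-sets} and~\ref{prop:points} give a map
  $f:X\to Y$ with $\ev_x\cdot F=\ev_{f(x)}$, that is, with
  $F(\psi)=\psi\cdot f$ for all $\psi\in CY$. Since $CY$ determines
  the order and the topology of $Y$, this map is unique, monotone and
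  continuous.
\end{proof}

\section{A Stone--Weierstra\ss{} theorem and the dual equivalences}
\label{sec:duality}

In this section $\otimes$ is $*$ or $\luk$, and we determine the image
of $C$. The \df{$u$-power} of an element $p$ of an object of $\FINSUP$
is, if it exists, the largest $q$ with $u\otimes q\le p$. In $[0,1]$
and in $CX$ all powers exist, and are computed pointwise by the
continuous map $\hom(u,-)$.

\begin{definition}
  Let $\catA$ be the subcategory of $\MON$ (for $\otimes=\luk$) or of
  $\MON_\ominus$ (for $\otimes=*$) formed by the objects with all
  powers and the morphisms preserving them. A \df{character} of $A$ is
  a morphism $A\to[0,1]$ in $\catA$.
  \begin{itemize}
  \item $\catA_\cc$ is the full subcategory of $\catA$ on the
    Cauchy-complete objects whose characters separate points.
  \item $\catB_\cc$ has the objects of $\catA_\cc$, and between them
    all morphisms of $\LAXMON$.
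  \end{itemize}
\end{definition}

For both tensors, the map $\delta(w)=\max(0,2w-1)$ is built from
operations of $\catA$:
\[
  \delta(w)=w\luk w\quad\text{for }\otimes=\luk,
  \qquad\qquad
  \delta(w)=\hom(\tfrac12,w\ominus\tfrac12)\quad\text{for }\otimes=*.
\]
It fixes $1$, and its iterates send every $w<1$ to $0$ after finitely
many steps.

\begin{theorem}\label{thm:SW}
  Let $X$ be a partially ordered compact space, and let
  $L\subseteq CX$ be Cauchy-complete and closed under the operations
  of $\catA$. Assume that, whenever $y\nleq x$, some $\theta\in L$
  satisfies $\theta(y)<\theta(x)$. Then $L=CX$.
\end{theorem}
\begin{proof}
  Let $\psi\in CX$. Since $L$ is closed under $\delta$ and
  $\psi=\delta\cdot\frac{1+\psi}{2}$, we may assume $\psi>0$
  everywhere. Fix $\alpha<1$; then $\alpha\otimes\psi<\psi$
  everywhere.

  Let $x\in X$ and choose $u$ with $\alpha\otimes\psi(x)<u<\psi(x)$.
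  For each $y\in X$ there is some $\chi\in L_x$ with
  $u\otimes\chi(y)<\psi(y)$. If $y\le x$, take $\chi=1$. Otherwise,
  take $\theta\in L$ with $\theta(y)<\theta(x)$; for large $n$, the
  function $\chi=\delta^n\cdot\hom(\theta(x),\theta)$ lies in $L_x$
  and vanishes at $y$. As $L_x$ is closed under $\otimes$, it is
  down-directed, and Lemma~\ref{lem:Dini} gives one $\chi\in L_x$ with
  $u\otimes\chi<\psi$ everywhere.

  Thus, for each $x$, the up-directed set
  $\{\theta\in L\mid\theta\le\psi\}$ has a member which exceeds
  $\alpha\otimes\psi$ at $x$, namely $u\otimes\chi$. By
  Lemma~\ref{lem:Dini} again, $\alpha\otimes\psi\le\theta\le\psi$ for
  some $\theta\in L$. Theorem~\ref{thm:closure} now gives $\psi\in L$.
\end{proof}

\begin{theorem}\label{thm:duality}
  For $\otimes=*$ and for $\otimes=\luk$, the functor $C$ defines
  equivalences
  \[
    \POSCHDIST\simeq\catB_\cc^\op
    \qquad\text{and}\qquad
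    \POSCH\simeq\catA_\cc^\op.
  \]
\end{theorem}
\begin{proof}
  The characters $\ev_x$ separate the points of $CX$. For both tensors
  $\alpha\otimes w\ge w-(1-\alpha)$, so the two inequalities in
  Theorem~\ref{thm:closure} imply $|\psi-\theta|\le1-\alpha$. As $CX$
  is closed under uniform limits, it is Cauchy-complete. Hence $CX$
  belongs to $\catA_\cc$. Every $Cf$ preserves all pointwise
  operations, so both functors are well defined, and they are fully
  faithful by Theorem~\ref{thm:embedding}.

  Let $A$ be in $\catA_\cc$ and let $X$ be its set of characters. All
  operations of $\catA$ are continuous on $[0,1]$, therefore $X$ is a
  closed subspace of $([0,1]^\op)^A$ and so a partially ordered
  compact space. Evaluation is an injective morphism $A\to CX$ in
  $\catA$. Its image $L$ is isomorphic to $A$, also as a
  $[0,1]$-category, since that structure is determined by $\vee$ and
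  the action. Thus $L$ is Cauchy-complete, and it satisfies the last
  hypothesis of Theorem~\ref{thm:SW} by the definition of the order of
  $X$. We conclude that $A\simeq CX$ in $\catA_\cc$, and therefore
  also in $\catB_\cc$.
\end{proof}

\section{Full embeddings for continuous enriched distributors}
\label{sec:enriched}

We turn to the metric compact Hausdorff spaces of \citep{Tho09}, which
appear in \citep{Hof14,HN18} as separated representable categories.
Such a space is a compact Hausdorff space $X$ with a compatible
separated $[0,1]$-category structure $a$; the compatibility condition
will not be needed. Morphisms are the continuous $[0,1]$-functors. The
set $CX$ of morphisms $X\to[0,1]^\op$ consists of the continuous maps
$\psi:X\to[0,1]$ with
\[
  a(x,y)\otimes\psi(y)\le\psi(x).
\]
It contains $1$ and is closed under $\vee$, $\wedge$ and the action.
The space $X$ is \df{$[0,1]^\op$-cogenerated} if
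$a(y,x)=\inf_{\psi\in CX}\hom(\psi(x),\psi(y))$ for all $x,y\in X$.

The \df{enriched Vietoris monad} $V$ on the category of these spaces
is constructed in \citep{Hof14}. We use the following parts of its
description.
\begin{itemize}
\item The points of $VX$ are the upper semicontinuous maps
  $\varphi:X\to[0,1]$ with
  $\varphi(x)\otimes a(x,y)\le\varphi(y)$.\footnote{In \citep{Hof14}
    the two conditions are combined into
    $(\lim_{\mathfrak{x}}\varphi)\otimes a(\lim\mathfrak{x},y)\le\varphi(y)$,
    for all ultrafilters $\mathfrak{x}$ and points $y$. To separate
    them, take $y=\lim\mathfrak{x}$, or take $\mathfrak{x}$
    principal.} The $[0,1]$-category structure of $VX$ is
  $(\varphi,\varphi')\mapsto\inf_x\hom(\varphi'(x),\varphi(x))$, and
  $V1\simeq[0,1]^\op$.
\item The Kleisli composite of $r:X\to VY$ and $s:Y\to VZ$ sends $x$
  to the map $z\mapsto\sup_y r(x)(y)\otimes s(y)(z)$.
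\end{itemize}
Let $\REPDIST$ be the full subcategory of the Kleisli category on the
$[0,1]^\op$-cogenerated spaces. Since $CX$ is the set of Kleisli
morphisms from $X$ to $1$, composition defines a functor
$C:\REPDIST\to\FINSUP^\op$. Explicitly,
\[
  Cr(\psi)(x)=\Phi_{r(x)}(\psi),
  \qquad\text{where}\qquad
  \Phi_\varphi(\psi)=\sup_y\psi(y)\otimes\varphi(y).
\]
Taking for $r$ the identity map of $VY$ shows that
$\varphi\mapsto\Phi_\varphi(\psi)$ is continuous on $VY$, for each
$\psi\in CY$.

\begin{lemma}\label{lem:peak}
  If $\otimes$ is $*$, $\luk$ or $\wedge$, then $L=CX$ satisfies
  \textup{(Peak)}.
\end{lemma}
\begin{proof}
  Let $u<\psi(x)$. For $*$ and $\luk$, take $\hom(u,\psi)$. For
  $\wedge$, take $\chi'=\psi\vee\chi$ with $\chi$ as in
  \eqref{eq:ramp}. Then $\chi'(x)=1$ and $u\wedge\chi'\le\psi$.
  Moreover $\chi'\in CX$: if $\psi(z)\le\psi(y)$ then
  $\chi'(z)\le\chi'(y)$, and otherwise
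  $a(y,z)\le\psi(y)\le\chi'(y)$.
\end{proof}

\begin{proposition}\label{prop:enriched}
  Let $\otimes$ be $*$, $\luk$ or $\wedge$, and let $X$ be
  $[0,1]^\op$-cogenerated. Then $\varphi\mapsto\Phi_\varphi$ is a
  bijection from $VX$ to the set of functionals on $L=CX$. Its inverse
  sends a functional to its density.
\end{proposition}
\begin{proof}
  Let $\Phi$ be a functional with density $\varphi$. We know that
  $\varphi$ is upper semicontinuous. For $\chi\in L_y$ we have
  $\varphi(x)\otimes a(x,y)\le\varphi(x)\otimes\chi(x)\le\Phi(\chi)$,
  hence $\varphi\in VX$. By Theorem~\ref{thm:density},
  $\Phi=\Phi_\varphi$.

  Conversely, let $\varphi\in VX$ and $x\in X$. Clearly,
  $\Phi_\varphi(\chi)\ge\varphi(x)$ for all $\chi\in L_x$. Since $X$
  is cogenerated, \eqref{eq:levels} applied to the functional $\ev_y$
  gives $\inf_{\chi\in L_x}\chi(y)=a(y,x)$. Therefore, for
  $t>\varphi(x)$ and every $y\in X$,
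  \[
    \inf_{\chi\in L_x}\chi(y)\otimes\varphi(y)
    =a(y,x)\otimes\varphi(y)\le\varphi(x)<t.
  \]
  The maps $\chi\otimes\varphi$ with $\chi\in L_x$ are upper
  semicontinuous and form a down-directed set. By
  Lemma~\ref{lem:Dini}, $\Phi_\varphi(\chi)\le t$ for some
  $\chi\in L_x$. So the density of $\Phi_\varphi$ is $\varphi$.
\end{proof}

\begin{theorem}\label{thm:enriched}
  If $\otimes$ is $*$, $\luk$ or $\wedge$, then the functor
  \[
    C:\REPDIST\longrightarrow\FINSUP^\op
  \]
  is fully faithful.
\end{theorem}
\begin{proof}
  Let $F:CY\to CX$ be in $\FINSUP$. By
  Proposition~\ref{prop:enriched}, there is exactly one map
  $r:X\to VY$ with $\Phi_{r(x)}=\ev_x\cdot F$ for all $x$, namely
  \[
    r(x)(y)=\inf_{\chi\in CY,\ \chi(y)=1}F(\chi)(x).
  \]
  It remains to see that $r$ is a morphism. Each $F(\chi)$ lies in
  $CX$, hence $a(x,x')\otimes r(x')(y)\le r(x)(y)$; that is, $r$ is a
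  $[0,1]$-functor. The continuous injection
  $VY\to[0,1]^{CY},\ \varphi\mapsto\Phi_\varphi$ is a topological
  embedding because $VY$ is compact. Its composite with $r$ has the
  continuous components $F(\psi)$, and therefore $r$ is continuous.
\end{proof}

\end{document}
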